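\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cV}{\mathcal V}
\newcommand{\gst}{g_{st}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hom}{Hom}

\title{The smooth 4--genus of multiples of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g_4$ denote the smooth 4--genus and $nK$ the connected sum of $n$ copies of a knot $K$. We construct a knot with $g_4(2K)=2$ and $g_4(3K)=1$ whose smooth stable 4--genus, $\lim g_4(nK)/n$, is exactly $1/3$. This answers two questions of Livingston. More generally, for every odd prime $k$ there is a knot with $g_4(nK)=\frac{k-1}{2}\left(n-2\lfloor n/k\rfloor\right)$ for all $n$. Locally flat surfaces do no better.
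\end{abstract}

\maketitle

\section{Introduction}

The growth of the smooth 4--genus under connected sum is measured by Livingston's stable 4--genus~\cite{liv},
\[
\gst(K)=\lim_{n\to\infty}g_4(nK)/n .
\]
It vanishes on knots of finite concordance order. It is at least $1$ if the signature, the Ozsv\'ath--Szab\'o invariant or the Rasmussen invariant is nonzero. Little is known in between. Livingston found knots with $g_4(2K)\le1$ for which Gilmer's Casson--Gordon bound~\cite{gi} places $\gst$ in an interval $[\frac12-\epsilon,\frac12]$. Iltgen~\cite{il} used the same invariants to show that twist knots of infinite order have positive stable genus. Related results appear in Baader~\cite{ba} and Brandenbursky--K\k{e}dra~\cite{bk}.

In Question~2 of~\cite{liv}, Livingston asks whether some knot satisfies $0<\gst(K)<\frac12$. He relates this to the search for torsion of order greater than two in the concordance group. As a step toward a knot of order three, he also asks for a knot with $g_4(3K)=1$ and $g_4(2K)\ge2$. Both questions concern the smooth category, where to our knowledge they have remained open. A single knot answers both.

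\begin{theorem}\label{thm1}
There is a knot $K$ with $g_4(2K)=2$, $g_4(3K)=1$ and $\gst(K)=\frac13$.
\end{theorem}

In fact we compute the genus of every multiple, and $3$ can be replaced by any odd prime. Write $g_4^{top}$ for the locally flat 4--genus.

\begin{theorem}\label{thm2}
For each odd prime $k$ there is a knot $K$ such that, for all $n\ge1$,
\[
g_4(nK)=g_4^{top}(nK)=\frac{k-1}{2}\Bigl(n-2\Bigl\lfloor\frac nk\Bigr\rfloor\Bigr).
\]
\end{theorem}

The construction starts from the band modifications of Livingston and Naik~\cite{ln}. They cut a band of a Seifert surface to obtain a cobordism whose genus is independent of how the band is knotted, and they choose the bands so that a knot and its mirror image both appear. We cut a bundle of $k$ strands instead. A string link is tied into the bundle in one place and its mirror image in another, so that $k$ copies of the knot cancel cyclically. The string link is essentially arbitrary, and we use this freedom to prescribe Casson--Gordon signatures. To make the resulting bound exact we adapt the counting argument in the realization theorem of~\cite{ln}: an invariant that lies in $[-a,a]$ and can be changed by $2a$ attains both extremes.

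Throughout, $k$ is an odd prime and
\[
d=k-1,\qquad G=\tfrac12 d(k-2).
\]
We fix a prime $p>k^4$ with $p\equiv1\pmod k$, the root of unity $\zeta=e^{2\pi i/p}$, and a transcendental number $\omega$ with $|\omega|=1$.

\section{Cyclic cancellation and 4--genus}

A \emph{string link} is a union of $k$ disjoint arcs in $D^2\times I$ running from $k$ standard points at the top to the same points at the bottom, possibly permuted. Products are formed by stacking from top to bottom, and $\widehat A$ denotes the closure of $A$. Let $\bar A$ be the reflection of $A$ in the middle disk, oriented downward. Then $\bar AA$ and $A\bar A$ are smoothly concordant to the trivial string link. The closure of $\bar A$ is $-\widehat A$, the reversed mirror image of $\widehat A$.

Let $\delta=\sigma_1\cdots\sigma_{k-1}$ be the braid that carries the first strand over the others. Its permutation is $i\mapsto i-1\pmod k$. Its $k$th power is the full twist, which commutes with every string link.

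The following cobordism is familiar for braids; see~\cite{gg,bk}.

\begin{lemma}\label{pants}
Let $A$ and $A'$ be string links, and form $\widehat A\#\widehat{A'}$ along the components through the first top endpoints. Then $d$ oriented band moves convert $\widehat A\#\widehat{A'}$ into $\widehat{AA'}$.
\end{lemma}

\begin{proof}
Draw the two closures side by side, running in the same direction, with the first strands outermost. Join the $k$ pairs of facing arcs by bands, starting with the outermost pair. The first band forms the connected sum, and the remaining $d$ produce $\widehat{AA'}$.
\end{proof}

Suppose that the permutation of $A$ is $i\mapsto k+1-i$. Then $A\delta^j\bar A\delta^{-j}$ has permutation $i\mapsto i+2j\pmod k$, so its closure $L_j$ is a knot for $0<j<k$. Set $K_A=L_1$.

\begin{theorem}\label{upper}
For every such $A$ we have $g_4(K_A)\le d/2$ and $g_4(kK_A)\le G$. Hence $g_4(nK_A)\le\frac d2(n-2\lfloor n/k\rfloor)$ for all $n$.
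\end{theorem}

\begin{proof}
Apply Lemma~\ref{pants} with $A'=\delta\bar A\delta^{-1}$. The first strand of $A'$ enters $\bar A$ at position $k$, and positions $1$ and $k$ lie on one component of the closure of $\bar A$. So the connected sum is $\widehat A\#-\widehat A$, formed along corresponding components. This link bounds the standard union of one disk and several annuli in $B^4$. Adding the $d$ bands gives a connected surface of Euler characteristic $1-d$ bounded by $K_A$.

Next, $K_A$ is also the closure of $\delta^j(A\delta\bar A\delta^{-1})\delta^{-j}$, and
\[
(A\delta^j\bar A\delta^{-j})\cdot\delta^j(A\delta\bar A\delta^{-1})\delta^{-j}
=A\delta^j(\bar AA)\delta\bar A\delta^{-j-1}.
\]
Thus $d$ band moves and a concordance lead from $L_j\#K_A$ to $L_{j+1}$. Using this for $j=1,\dots,d$, we pass from $kK_A$ to $L_k$ by $d^2$ band moves and some concordances. Since $\delta^k$ is central, $L_k$ is the closure of $A\bar A$, which bounds $k$ disjoint disks. The resulting surface for $kK_A$ is connected and has Euler characteristic $k-d^2=1-2G$.

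The last statement follows from subadditivity of $g_4$.
\end{proof}

\section{Signatures and 4--genus}

We need Gilmer's bound with the variable evaluated at $\omega$. Since its exact constant matters here, we include the proof. The arguments in this section are those of Casson--Gordon~\cite{cg} and Gilmer~\cite{gi}.

For a closed oriented 3--manifold $N$ and a representation $\rho\colon\pi_1N\to U(2)$, Atiyah, Patodi and Singer~\cite{aps} define a real number $\sigma(N,\rho)$, additive under disjoint union. With a suitable sign convention,
\begin{equation}\label{defect}
\sigma(\partial Z,\rho)=\sign(Z;\rho)-2\sign(Z)
\end{equation}
whenever $\rho$ extends over a compact oriented 4--manifold $Z$. This holds for topological $Z$ as well, because $Z$ becomes smoothable after connected sum with a closed simply connected manifold~\cite{fq}.

Let $Z$ be a compact connected manifold with $H_1(Z)=\Z$, generated by a meridian $\mu$. Let $e\colon\pi_1Z\to\Z$ be the abelianization and $Z_2$ the double cover. Given a character $\chi\colon H_1(Z_2)\to U(1)$ of $p$--power order with $\chi(\mu^2)=1$, let $\rho_\chi$ be the two-dimensional representation of $\pi_1Z$ induced from $\chi\cdot\omega^{e/2}$.

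\begin{lemma}\label{acyclic}
$H_0(Z;\rho_\chi)=H_1(Z;\rho_\chi)=0$.
\end{lemma}

\begin{proof}
Let $\xi\neq1$ be a root of unity of $p$--power order whose powers include the values of $\chi$. Twist the chain complex of $Z_2$ by $\chi\cdot t^{e/2}$, over the ring $\Z[\xi][t^{\pm1}]$. Modulo $1-\xi$ this is the $\F_p$ chain complex of the infinite cyclic cover of $Z$. By Milnor's exact sequence, its homology in degrees $0$ and $1$ is $\F_p[t^{\pm1}]$--torsion. The boundary maps have at least the same ranks before reduction, and setting $t=\omega$ preserves these ranks.
\end{proof}

Let $N_K$ be the zero surgery on $K$ and $\Sigma_K$ the double branched cover. Identify $\F_p$ with the powers of $\zeta$. Each $\chi\in H^1(\Sigma_K;\F_p)$ then gives a representation $\rho_\chi$ of $\pi_1N_K$, and we put
\[
\sigma(K,\chi)=\sigma(N_K,\rho_\chi).
\]
The deck transformation acts as $-1$ on $H_1(\Sigma_K)$, so $\sigma(K,-\chi)=\sigma(K,\chi)$. By Lemma~\ref{acyclic} and duality, $N_K$ is $\rho_\chi$--acyclic.

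These invariants are additive:
\begin{equation}\label{add}
\sigma(K\#K',\chi\oplus\chi')=\sigma(K,\chi)+\sigma(K',\chi').
\end{equation}
To see this, glue $N_K\times I$ to $N_{K'}\times I$ along the surgery solid tori. The result is a cobordism to $N_{K\#K'}$ over which the representations extend. It is acyclic with twisted coefficients, since a meridian acts with eigenvalues $\pm\sqrt\omega$. Its ordinary second homology comes from the boundary. So both signatures in \eqref{defect} vanish.

\begin{theorem}[Gilmer]\label{gilmer}
If $K$ bounds a locally flat surface of genus $g$ in $B^4$, there is a subspace $M\subset H^1(\Sigma_K;\F_p)$ with
\[
\dim M\ge\tfrac12\dim H^1(\Sigma_K;\F_p)-g
\]
such that $|\sigma(K,\chi)|\le4g$ for all $\chi\in M$.
\end{theorem}

\begin{proof}
Let $F$ be the surface and $W$ the double cover of $B^4$ branched over $F$. Then $H_1(W)$ is finite and $b_2(W)=2g$. Let $J$ be the image of $H_1(\Sigma_K)\to H_1(W)$. The kernel of this map is isomorphic to the image of $H^2(W)\to H^2(\Sigma_K)$. On torsion subgroups the latter map is Pontryagin dual to the former. So the kernel contains a copy of $J$, with quotient generated by $2g$ elements. Counting $p$--ranks shows that $M=\Hom(J,\F_p)$ has the stated dimension. Each $\chi\in M$ extends to a character of $H_1(W)$ of $p$--power order.

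Frame $F$ so that pushoffs of curves on $F$ have linking number zero with $F$. Close $F$ up in the zero trace of $K$, and replace its tubular neighborhood by $H\times S^1$, where $H$ is a handlebody. The resulting manifold $Z$ has boundary $N_K$, first homology $\Z$ and Euler characteristic $2g$. It has signature zero by Novikov additivity.

The deck transformation acts as $-1$ on $H_1(W)$ and fixes the branch surface. Hence the extension of $\chi$, having odd order, is trivial on curves of that surface. So $\rho_\chi$ extends over $Z$, to a representation of the kind in Lemma~\ref{acyclic}. By that lemma and duality, $Z$ has twisted homology only in degree two, and there it has dimension $4g$. Now apply \eqref{defect}.
\end{proof}

\section{Sums over subspaces}

Let $V=\F_p^k/\langle(1,\dots,1)\rangle$, a vector space of dimension $d$. Let $U$ be the automorphism induced by $(v_1,\dots,v_k)\mapsto(v_2,\dots,v_k,v_1)$. It has order $k$ and fixes no nonzero vector of $V$ or $V^*$. In particular it acts freely on
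\[
\cV=(V\setminus0)/\pm .
\]
In this section we choose the function on $V$ that our signatures will approximate.

The \emph{orbit} of a nonzero $\ell\in V^*$ is the set of the $2k$ functionals $\pm\ell U^j$. Choose $w\colon V^*\setminus0\to\Z$ such that:
\begin{enumerate}
\item[(a)] $w(-\ell)=w(\ell)$ and $w(\ell)\equiv1\pmod k$ for all $\ell$;
\item[(b)] $w(\ell_1)+\dots+w(\ell_k)=0$ if and only if $\{\pm\ell_1,\dots,\pm\ell_k\}$ is an orbit.
\end{enumerate}
Such a $w$ exists. In the real vector space of even functions with sum zero on each orbit, those satisfying (a) form a coset of a lattice of full rank; one member takes the values $1,\dots,1,1-k$ on the pairs $\pm\ell$ of each orbit. Condition (b) excludes only finitely many proper subspaces.

Define
\[
s(v)=\sum_{\ell\ne0}w(\ell)\,\zeta^{\ell(v)} .
\]
This function is real and even, with $s(0)=0$ and $\sum_{j=0}^{k-1}s(U^jv)=0$. So there is a real function $f_0$ on $\cV$ with
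\begin{equation}\label{cob}
s(v)=f_0(v)-f_0(Uv).
\end{equation}

Let $M\subset V^n$ be a subspace. A \emph{cycle} of $M$ is a set of $k$ indices $i_0,\dots,i_{k-1}$ such that $x\mapsto x_{i_0}$ maps $M$ onto $V$ and $x_{i_j}=\pm U^jx_{i_0}$ for all $x\in M$ and all $j$. A cycle contributes nothing to $\sum s(x_i)$. The next lemma says that on a large subspace without cycles this sum cannot stay small.

\begin{lemma}\label{sums}
There is a constant $\kappa>0$, independent of $n$, with the following property. If $M\subset V^n$ is nonzero, has no cycle, and satisfies $\dim M\ge d\lfloor n/k\rfloor$, then $\bigl|\sum_i s(x_i)\bigr|\ge\kappa n$ for some $x\in M$.
\end{lemma}

\begin{proof}
Let $\phi_i\colon V^*\to M^*$ be dual to the $i$th projection, and let $P_i$ be its image. The $P_i$ span $M^*$. For $x\in M$ we have
\[
S(x):=\sum_is(x_i)=\sum_{y\in M^*}a_y\zeta^{y(x)},\qquad
a_y=\sum_i\ \sum_{\ell\neq0,\ \phi_i(\ell)=y}w(\ell).
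\]
The $a_y$ are integers with $a_{-y}=a_y$ and $\sum|a_y|\le n\|w\|$, where $\|w\|=\sum|w(\ell)|$. Let $E$ be the span of those $y$ with $a_y\ne0$, and let $r=\dim E$. We will show that
\begin{equation}\label{two}
\max|S|\ge\frac{r^2}{2n\|w\|}\qquad\text{and}\qquad r\ge\frac n{k^4},
\end{equation}
which proves the lemma.

The first inequality comes from a Riesz product, as in the theory of Sidon sets~\cite{ru}. Choose a basis $y_1,\dots,y_r$ of $E$ with $a_{y_j}\neq0$, and let $\epsilon_j$ be the sign of $a_{y_j}$. Put $\theta=2r/(n\|w\|)$, which is at most $1$. The function
\[
R(x)=\prod_{j=1}^r\Bigl(1+\tfrac12\theta\epsilon_j\bigl(\zeta^{y_j(x)}+\zeta^{-y_j(x)}\bigr)\Bigr)
\]
is nonnegative and has mean $1$ on $M$. Its Fourier coefficients at $\pm y_j$ equal $\theta\epsilon_j/2$, and those at the other nonzero $y$ have modulus at most $\theta^2/4$. Therefore
\[
2\max|S|\ge\operatorname{mean}(SR)-\operatorname{mean}(S)\ge\theta r-\tfrac14\theta^2n\|w\|=\frac{r^2}{n\|w\|}.
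\]

For the second inequality, let $Z$ be any subspace of $M^*$ containing $E$, and write $\bar P_i$ for the image of $P_i$ in $M^*/Z$. We make two claims.
\begin{enumerate}
\item[(i)] For each nonzero $\bar y\in M^*/Z$, the number of $i$ with $\bar y\in\bar P_i$ is divisible by $k$.
\item[(ii)] There is no set $I$ of $k$ indices such that the $\bar P_i$ with $i\in I$ all equal one $d$--dimensional space which meets every other $\bar P_j$ trivially.
\end{enumerate}
For (i), sum the equations $a_y=0$ over the preimages $y$ of $\bar y$ and reduce modulo $k$. By (a), each $i$ with $\bar y\in\bar P_i$ contributes the size of a fiber of $V^*\to\bar P_i$. This is a power of $p$, and so is $1$ modulo $k$.

For (ii), suppose that $I$ exists and fix $i\in I$. The maps $\phi_j$ with $j\in I$ are injective. If $\ell\ne0$, then $y=\phi_i(\ell)$ lies neither in $E$ nor in any $P_j$ with $j\notin I$. So $a_y=0$ is a nonempty sum of at most $k$ values of $w$. By (a) there are exactly $k$ terms, and by (b) the functionals $\pm\phi_j^{-1}\phi_i(\ell)$, $j\in I$, form the orbit of $\ell$. For each $j\in I$, then, $V^*$ is the union of the $2k$ subspaces on which $\phi_j^{-1}\phi_i$ agrees with one of the maps $\ell\mapsto\pm\ell U^a$. Since $2k<p$, one of these subspaces is all of $V^*$. Different $j$ give different exponents $a$, so $I$ is a cycle, contrary to hypothesis.

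Now define
\[
e(Z)=\sum_i\dim\bar P_i-k\dim(M^*/Z).
\]
Dividing further by a subspace $P\subset M^*/Z$ changes $e$ by $k\dim P-\sum_i\dim(P\cap\bar P_i)$. By (i), dividing by a line in some $\bar P_i$ does not increase $e$. Doing so repeatedly leads to $e(M^*)=0$, so $e$ is never negative. On the other hand,
\[
e(E)\le nd-k\bigl(d\lfloor n/k\rfloor-r\bigr)<k(d+r).
\]

Start with $Z=E$. As long as it is possible, enlarge $Z$ by at most $d$ dimensions so as to lower $e$. The process stops with $\dim Z\le r+dk(d+r)$, and at that point
\[
\sum_j\dim(P\cap\bar P_j)\le k\dim P\qquad\text{whenever }\dim P\le d .
\]
Taking $P$ to be a line and using (i), we see that each nonzero vector of each $\bar P_i$ lies in exactly $k$ of the $\bar P_j$. Next take $P=\bar P_i$, of dimension $b>0$, and put $b_j=\dim(P\cap\bar P_j)$. Then
\[
\sum_j(p^{b_j}-1)=k(p^b-1)\qquad\text{and}\qquad\sum_jb_j\le kb .
\]
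Since $(p^b-1)/b$ is strictly increasing in $b$, each $b_j$ is $0$ or $b$. Thus the nonzero $\bar P_i$ fall into at most $\lfloor n/k\rfloor$ groups of $k$ equal spaces, and spaces in different groups meet trivially. By (ii) they all have dimension at most $d-1$. They span $M^*/Z$, so $\dim Z\ge\lfloor n/k\rfloor$. We conclude that
\[
\lfloor n/k\rfloor\le r+dk(d+r).
\]
If $r\ge1$, this gives $n\le k^4r$, as required.

If $r=0$, it gives $n\le k^4<p$, and we take $Z=0$. Any nonzero subspace $P\subset M^*$ then contains a nonzero vector lying only in those $P_j$ that contain $P$. By (i) and downward induction on dimension, each nonzero subspace occurs among the $P_j$ a multiple of $k$ times. So the nonzero $P_j$ can be sorted into at most $\lfloor n/k\rfloor$ groups of $k$ equal spaces. They span a nonzero space of dimension at least $d\lfloor n/k\rfloor$, so the spaces of the groups are $d$--dimensional and independent. This contradicts (ii), and \eqref{two} is proved.
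\end{proof}

\section{Realizing signatures}

Let $D$ be the disk with $k$ holes, and let $\Pi=\pi_1D$, the free group on meridians $x_1,\dots,x_k$. For $v\in\F_p^k$ put
\[
\rho_v(x_i)=\begin{pmatrix}0&\omega\zeta^{v_i}\\ \zeta^{-v_i}&0\end{pmatrix}.
\]
Up to conjugacy, $\rho_v$ depends only on the class of $\pm v$ in $V$. We fix a representative of each class. The $\rho_v$ with $v\in\cV$ are irreducible and pairwise inequivalent, as one sees by restricting to the subgroup of words of even length.

For matrices of this form, the Wirtinger relations are the rules for Fox $p$--colorings. Colorings of a knot modulo constants are the elements $\chi$ of $H^1(\Sigma_K;\F_p)$, and the associated representation is $\rho_\chi$. The braids $\sigma_i^p$ act trivially on colorings. The braid $\delta$ sends $v$ to $(2v_1-v_2,\dots,2v_1-v_k,v_1)$, which equals $-Uv$ in $V$.

Fix a braid $\alpha$ that has permutation $i\mapsto k+1-i$ and acts trivially on colorings; a suitable word in the $\sigma_i^p$ will do. Every coloring extends over the knot $K_\alpha$, so $H^1(\Sigma_{K_\alpha};\F_p)=V$.

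Call a framed link $c=c_1\cup\dots\cup c_m$ in $D\times I$ \emph{admissible} if:
\begin{enumerate}
\item it is a $+1$--framed unlink in $D^2\times I$;
\item each component represents an element of the second derived subgroup $\Pi''$;
\item its linking matrix over $\Z[t^{\pm1}]$, in the cover given by $x_i\mapsto t$, is the identity.
\end{enumerate}
Surgery on $c$ turns the trivial string link into a string link $\gamma$. Put $K(c)=K_{\alpha\gamma}$, the closure of $\alpha\gamma\delta\bar\gamma\alpha^{-1}\delta^{-1}$. Theorem~\ref{upper} applies to this knot.

The knot $K(c)$ is obtained from $K_\alpha$ by surgery on $c$ and on its mirror image $\bar c$. These links lie in disjoint copies $S_1$ and $S_2$ of $D\times I$, separated by $\delta$. Their lifts to $\Sigma_{K_\alpha}$ are null-homologous and have unimodular linking matrix. So the trace of the surgery identifies $H^1(\Sigma_{K(c)};\F_p)$ with $V$, and all our representations extend over that trace.

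The representation given by $v\in V$ restricts to $\rho_v$ on $S_1$. We fix an identification of its restriction to $S_2$ with $\rho_{Uv}$. Choose base paths for $c$ and use the mirror paths for $\bar c$. A component and a vector of $\C^2$ then determine a twisted 1--cycle, because $\Pi''$ acts trivially. Since $N_{K_\alpha}$ is acyclic, these cycles have a Hermitian linking matrix
\[
\Lambda(v)=\begin{pmatrix}X(v)&Q(v)\\Q(v)^*&Y(v)\end{pmatrix},
\]
with blocks of size $2m$ corresponding to $c$ and $\bar c$. This is the twisted intersection form of the trace. The ordinary signature of the trace is zero, so \eqref{defect} gives
\begin{equation}\label{surgery}
\sigma(K(c),v)=\sigma(K_\alpha,v)+\sign\Lambda(v).
\end{equation}

We adjust $\Lambda$ by a variant of the clasping construction with which Levine~\cite{le} realized Alexander polynomials.

\begin{lemma}\label{dense}
Any $m$ elements of $\Pi''$ are represented by an admissible link. Given an admissible link $c$, there is a dense set of families $(B(v))_{v\in\cV}$ of Hermitian $2m\times2m$ matrices with the following property: some admissible link in the same homotopy classes has blocks
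\[
X(v)+B(v),\qquad Q(v),\qquad Y(v)-B(Uv)\qquad\text{for all }v\in\cV .
\]
\end{lemma}

\begin{proof}
Take the $0$--framed Bing double of a small meridian of the $l$th strand. Each of its two components is trivial in the solid torus containing it, and their equivariant linking number is $1-x_l$ for suitable base paths and orientations. Band one component to $c_i$ and the other to $c_j$, where $i=j$ is allowed. Once the strands are forgotten, the Bing double bounds two disjoint disks in a small ball, and we choose the bands to miss their interiors. The move then preserves condition (1) and the homotopy classes of the components. By bilinearity it adds $E+E^*$ to the equivariant linking matrix, where the only nonzero entry of $E$ is $E_{ij}=\pm h(1-x_l)h'$. The sign and the elements $h,h'\in\Pi$ can be chosen freely. Repeating the move, we obtain every matrix $E$ over the augmentation ideal of $\Z[\Pi]$. The linking matrix of $\bar c$ changes by the negative amount, and the linking between $c$ and $\bar c$ is unchanged.

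Given elements of $\Pi''$, represent them by a link and make it an unlink in $D^2\times I$ by crossing changes. With framing $+1$, its linking matrix over $\Z[t^{\pm1}]$ is Hermitian and is the identity at $t=1$. It therefore differs from the identity by $E+E^*$ for some $E$ with entries divisible by $1-t$, and the moves above achieve (3).

Condition (3) is preserved if the entries of $E$ lie in the kernel $\mathfrak a$ of $\Z[\Pi]\to\Z[t^{\pm1}]$. So it remains to show that $\mathfrak a$ has dense image in $\mathcal R=\prod_{v\in\cV}M_2(\C)$. The element $x_1^2$ maps to the scalar $\omega$, and $\Z[\omega^{\pm1}]$ is dense in $\C$. Hence the closure of the image of $\Z[\Pi]$ is a $\C$--subalgebra. It is all of $\mathcal R$, since the $\rho_v$ are irreducible and inequivalent. The closure of the image of $\mathfrak a$ is therefore a two-sided ideal. It is nonzero in each factor, because $\mathfrak a$ contains the elements $1-x_ix_j^{-1}$, and so it equals $\mathcal R$.
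\end{proof}

\begin{corollary}\label{shift}
Let $c$ be admissible and let $f\colon\cV\to4\Z$ be any function. There is an admissible link $c'$ with $\sigma(K(c'),0)=\sigma(K(c),0)$ and
\[
\sigma(K(c'),v)=\sigma(K(c),v)+f(v)-f(Uv)\qquad\text{for }v\ne0 .
\]
\end{corollary}

\begin{proof}
Fix $u\in\cV$. Add a small $+1$--framed unknot in a layer of $D\times I$ that misses $c$. Modify it within that layer, by Lemma~\ref{dense}, so that the $2\times2$ matrix $1+B(v)$ is positive definite for $v=u$ and negative definite for all other $v\in\cV$. The new component is null-homotopic in its layer, so it links nothing else. By \eqref{surgery} it changes the signature at $v\neq0$ by $\sign(1+B(v))-\sign(1+B(Uv))$. It has no effect at $v=0$, by (3). This proves the claim when $f$ is $4$ times the indicator function of $u$. The general case follows by repetition, since adding a constant to $f$ changes nothing.
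\end{proof}

Given an admissible link $c$ and a number $\lambda>0$, apply Corollary~\ref{shift} with $|f-\lambda f_0|\le2$, and call the resulting knot $K(c,\lambda)$. By \eqref{cob},
\begin{equation}\label{approx}
\bigl|\sigma(K(c,\lambda),v)-\lambda s(v)\bigr|\le C\qquad\text{for all }v\in V,
\end{equation}
where $C$ depends on $c$ but not on $\lambda$. The sums
\[
H_c(v)=\sum_{j=0}^{k-1}\sigma(K(c),U^jv)
\]
are unchanged when $K(c)$ is replaced by $K(c,\lambda)$. We now find their extreme values.

\begin{theorem}\label{extreme}
For every admissible $c$ and every $v\in V$ we have $|H_c(v)|\le4G$. There are an admissible link $c$ and vectors $v_+,v_-\in V$ with $H_c(v_\pm)=\pm4G$.
\end{theorem}

\begin{proof}
By Theorem~\ref{upper}, $kK(c,\lambda)$ bounds a surface of genus $G$. Theorem~\ref{gilmer} provides a subspace $M\subset V^k$, of dimension at least $kd/2-G=d$, on which the signatures have absolute value at most $4G$. Take $\lambda$ so large that $k(\lambda\kappa-C)>4G$. Then $M$ has a cycle, by \eqref{add}, \eqref{approx} and Lemma~\ref{sums}. So every $H_c(v)$ is the signature of an element of $M$, which proves the first statement.

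For the second, we begin by finding $d$ elements of $\Pi''$ whose $2d$ twisted cycles form a basis of $H_1(D;\rho_v)$ for every $v\in\cV$. Note that this space has dimension $2d$. The abelian normal subgroup $\Pi'/\Pi''$ of $\Pi/\Pi''$ acts on $\C^2$ through two nontrivial characters. Its twisted homology therefore vanishes, and so does that of $\Pi/\Pi''$. Hence $H_1(D;\rho_v)$ is spanned by cycles coming from $\Pi''$. Now consider the homomorphism
\[
\Pi''\longrightarrow\prod_{v\in\cV}\Hom\bigl(\C^2,H_1(D;\rho_v)\bigr)
\]
that records these cycles. Conjugation in $\Pi$ corresponds to precomposition by the $\rho_v$, so the closure of the image is a module over the ring $\mathcal R$ of Lemma~\ref{dense}. By the spanning property it is the whole product. Being a basis is an open condition, so the required $d$ elements exist. Represent them by an admissible link.

For this link each $Q(v)$, $v\in\cV$, is invertible. Indeed, the exterior of $S_2$ in $N_{K_\alpha}$ is obtained from a thickening of $S_1$ by attaching two solid tori along annuli. One is the surgery torus and the other is a neighborhood of the braid axis. All these tori and annuli are acyclic, since $\rho_v(x_i)^2=\omega$ and $\rho_v(x_1\cdots x_k)^2=\omega^k$. Thus the inclusion of $S_1$ into the exterior of $S_2$ is a twisted homology equivalence. By duality in the acyclic manifold $N_{K_\alpha}$, the linking pairing between $H_1(S_1)$ and $H_1(S_2)$ is nonsingular, and $Q(v)$ is its matrix.

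Fix $v\in\cV$, and vary the link as in Lemma~\ref{dense}. With indices modulo $k$, we have
\[
\Lambda(U^jv)=\begin{pmatrix}X_j&Q_j\\Q_j^*&T_j-X_{j+1}\end{pmatrix},
\]
where the $Q_j$ and $T_j$ are fixed and $(X_0,\dots,X_{k-1})$ ranges over a dense set of $k$--tuples of Hermitian $2d\times2d$ matrices. Put $\psi_j(X)=T_j-Q_j^*X^{-1}Q_j$. When the $X_j$ are invertible, \eqref{surgery} gives
\begin{equation}\label{range}
H_c(v)=\text{constant}+\sum_{j=0}^{k-1}\sign X_j+\sum_{j=0}^{k-1}\sign\bigl(\psi_j(X_j)-X_{j+1}\bigr).
\end{equation}

Since $Q_j$ is invertible, $\psi_j$ is a homeomorphism between dense open sets of Hermitian matrices. So there is a tuple of invertible matrices with $X_{j+1}=\psi_j(X_j)$ for $0\le j\le k-2$. Near this tuple the first sum in \eqref{range} is constant. Arbitrarily close to it there is a nonempty open set $\mathcal O_+$ on which the matrices $\psi_j(X_j)-X_{j+1}$, $0\le j\le k-2$, are all positive definite. There is another, $\mathcal O_-$, on which they are all negative definite. The remaining term, with $j=k-1$, has absolute value at most $2d$. Hence every value of \eqref{range} on $\mathcal O_+$ exceeds every value on $\mathcal O_-$ by at least
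\[
4d(k-1)-4d=8G .
\]
Both sets contain tuples realized by admissible links, and at such tuples $|H_c(v)|\le4G$. It follows that $H_c(v)=\pm4G$ at every realized tuple in $\mathcal O_\pm$.

Finally, choose $v_+$ and $v_-$ in different $U$--orbits of $\cV$. By Lemma~\ref{dense}, a single link realizes a tuple in $\mathcal O_+$ for $v_+$ and a tuple in $\mathcal O_-$ for $v_-$.
\end{proof}

\section{The genus of multiples}

We return to the statements of the introduction.

\medskip
\noindent{\bf Theorem~\ref{thm2}.} {\sl For each odd prime $k$ there is a knot $K$ with $g_4(nK)=g_4^{top}(nK)=\frac d2(n-2\lfloor n/k\rfloor)$ for all $n\ge1$.}

\begin{proof}
Take $c$ and $v_\pm$ from Theorem~\ref{extreme}, and let $K=K(c,\lambda)$ with
\[
\lambda\kappa\ge C+8Gd+2d .
\]
The smooth upper bound is Theorem~\ref{upper}. Suppose that $nK$ bounds a locally flat surface of genus $g<\frac d2(n-2\lfloor n/k\rfloor)$. Theorem~\ref{gilmer} gives a subspace $M\subset V^n$ with $\dim M>d\lfloor n/k\rfloor$ and $|\sigma(nK,x)|\le4g$ for all $x\in M$.

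Choose a maximal family of disjoint cycles of $M$. Say there are $q$ of them, leaving $m=n-kq$ other indices. Since $q\le\lfloor n/k\rfloor$,
\begin{equation}\label{budget}
4g<2d(n-2q)=4Gq+2dm .
\end{equation}
The coordinates in a cycle are determined by the first one, so we may regard $M$ as a subspace of $V^q\oplus V^m$. Its projection $M'$ to $V^m$ has dimension greater than $d\lfloor m/k\rfloor$, and it has no cycle, by maximality. Lemma~\ref{sums} gives $x'\in M'$ with $|\sum s(x_i')|\ge\kappa m$. Assume that this sum is positive; otherwise use $v_-$ below and reverse the signs.

The elements of $M$ lying over $x'$ form an affine subspace of $V^q$. Its codimension is at most $dm$, because $\dim M\ge dq$ and $\dim M'\le dm$. By Gaussian elimination it contains a point $x$ for which all but at most $dm$ of the $q$ components equal $v_+$. In the sum \eqref{add} for $\sigma(nK,x)$, each cycle with component $v_+$ contributes $4G$, and every other cycle contributes at least $-4G$. Applying \eqref{approx} to the remaining $m$ indices, we find
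\[
\sigma(nK,x)\ge4Gq-8Gdm+(\lambda\kappa-C)m\ge4Gq+2dm .
\]
By \eqref{budget} this exceeds $4g$, a contradiction.
\end{proof}

\noindent{\bf Theorem~\ref{thm1}.} {\sl There is a knot $K$ with $g_4(2K)=2$, $g_4(3K)=1$ and $\gst(K)=\frac13$.}

\begin{proof}
For $k=3$, Theorem~\ref{thm2} reads $g_4(nK)=n-2\lfloor n/3\rfloor$.
\end{proof}

\noindent{\bf Example.} When $k=3$ we may take $p=97$ and $\alpha=\delta^{-1}\sigma_1^{97}\delta$. Then $K_\alpha$ is the closure of $\sigma_1^{97}\sigma_2^{-97}$, which is the slice knot $T_{2,97}\#-T_{2,97}$. By conditions (2) and (3), admissible surgeries preserve the Blanchfield pairing. So the knot of Theorem~\ref{thm1} can be chosen to be algebraically slice. Its successive multiples have smooth 4--genus
\[
1,\ 2,\ 1,\ 2,\ 3,\ 2,\ 3,\ 4,\ 3,\ \dots
\]

\noindent{\bf Remark.} All the knots of Theorem~\ref{thm2} have infinite concordance order, and $\frac13$ is the smallest stable genus among them. We do not know whether the smooth stable genus takes a value in $(0,\frac13)$, or whether it can vanish on a knot of infinite order.

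\end{document}
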